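\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Multiplicity in bi-Lipschitz trivial families]
{On the multiplicity in bi-Lipschitz trivial families of complex analytic sets}
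\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multiplicity, bi-Lipschitz triviality, tangent cone, intersection cohomology}
\subjclass[2020]{14B05; 32S15; 32S60}

\begin{abstract}
We show that the multiplicity is constant in a bi-Lipschitz trivial family of complex analytic germs, provided that each irreducible component of the tangent cone has either no odd intersection cohomology after projectivization, or no torsion in its intersection cohomology sheaf. The dimension, the codimension and the singular locus are arbitrary. The proof rests on a global rigidity theorem: a complex algebraic set which is bi-Lipschitz homeomorphic to such a cone, for instance a toric, determinantal or Schubert cone, is itself a cone.
\end{abstract}

\maketitle

\section{Introduction}

Much work has been devoted to deciding how far the outer Lipschitz geometry of a complex analytic germ determines its multiplicity. Multiplicity one is preserved by bi-Lipschitz homeomorphisms (\cite{BFLS}, \cite{Sa16}). Any multiplicity is preserved if the germs have dimension at most two \cite{FFS}, or if the Lipschitz constants are close enough to $1$ \cite{Co}. For ambient bi-Lipschitz equivalence, Sampaio \cite{Sa26} recently settled the case of hypersurfaces in $\C^4$, where a counterexample to Zariski's topological question has been announced \cite{OAI}. In general the answer is negative: Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} found bi-Lipschitz homeomorphic cones of different degrees in each dimension $\geq 3$.

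These examples do not decide the question for families: \emph{is every bi-Lipschitz trivial family of complex analytic germs equimultiple?} Whitney regular families are equimultiple \cite{Hi}, and so are $\mu$-constant families of isolated hypersurface singularities \cite{FP}. To our knowledge, the question is open for germs of higher dimension with arbitrary codimension and singular locus.

In this paper we answer it affirmatively, in all dimensions and codimensions, under a hypothesis on the intersection cohomology of the tangent cone. The hypothesis holds for toric, determinantal and Schubert cones, and also for the cones of \cite{BFSV}, whose multiplicity is not determined by their Lipschitz type. We have not been able to remove it, so the unrestricted question remains open. Our result says that the tangent cone of a counterexample would need a component with both odd intersection cohomology and torsion.

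We deduce this from a global statement: an algebraic set $Z$ which is bi-Lipschitz homeomorphic to a cone satisfying our hypothesis is a cone. When the model is a linear space, this follows from the theorem of Fernandes and Sampaio \cite{FS}. Their proof uses Prill's theorem \cite{Pr} to find the degree of the tangent cone at infinity. By \cite{BFSV}, the degree cannot be read off from the Lipschitz type for other models. We therefore consider all the Hodge--Riemann forms of a projectivized cone, of which the degree is the first. An alternating product of their discriminants takes the same value on the tangent cones of $Z$ at the origin and at infinity. If $Z$ is not a cone, however, each single form increases strictly from the origin to infinity. The metric and cohomological tools for this comparison are prepared in Sections \ref{limits} and \ref{ih}.

\section{Preliminaries}\label{preliminaries}

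Subsets of $\C^N$ carry the Euclidean distance, analytic sets are reduced, and $B_r$ is the open ball of radius $r$ around $0$. Throughout, $n\geq 1$. A mapping is {\bf $\lambda$-bi-Lipschitz} if it multiplies every distance by a factor in $[1/\lambda,\lambda]$. A {\bf cone} is a complex algebraic set $C$ which is invariant under scalar multiplication, and $\PP(C)$ is its projectivization. We write $m(X,x)$ for the multiplicity of $X$ at $x$.

\begin{definition}\label{def family}
Let $(T,0)$ be a pointed metric space, and let $X_t$, $t\in T$, be analytic subsets of $B_1\subset\C^N$ of pure dimension $n$ containing $0$. The family $\{X_t\}$ is {\bf bi-Lipschitz trivial} if there are constants $\lambda\geq1$ and $0<\delta<\varepsilon<1$, and $\lambda$-bi-Lipschitz mappings $h_t\colon X_0\cap B_\varepsilon\to X_t$, such that $h_t(0)=0$, the image of $h_t$ contains $X_t\cap B_\delta$, and $h_t$ tends uniformly to the inclusion as $t\to0$.
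\end{definition}

A bi-Lipschitz trivialization of the total space which commutes with the projection to $T$ and preserves $\{0\}\times T$ provides such mappings, once it is normalized to be the identity at $t=0$. We need neither Lipschitz nor analytic dependence on $t$.

Let $X$ be a complex analytic set of pure dimension $n$, and let $R$ be $\Z$, $\Q$ or $\F_p$. We denote by $\IC_X^R$ the intersection complex of middle perversity, normalized to be the constant sheaf $R$ in degree $0$ on the regular part. Thus $\IC_X^R[n]$ is perverse. Its hypercohomology is $\IH^*(X;R)$, and we omit $R$ when $R=\Q$. These complexes are invariant under arbitrary homeomorphisms \cite[\S4]{GM}.

\begin{definition}
An irreducible cone $C$ is {\bf even} if $\IH^j(\PP(C))=0$ for all odd $j$. It is {\bf torsion-free} if
$$\dim_{\F_p}\mathcal H^j(\IC_C^{\F_p})_x=\dim_{\Q}\mathcal H^j(\IC_C)_x$$
for all primes $p$, all $j$ and all $x\in C$, including the vertex. A cone of pure dimension is {\bf admissible} if each of its irreducible components is even or torsion-free.
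\end{definition}

\begin{example}
By the decomposition theorem \cite{BBD}, $C$ is even as soon as $\PP(C)$ is the image of a smooth projective variety without odd rational cohomology. This covers the cones over projective toric varieties (normal or not), over Schubert varieties, over generic determinantal varieties, and over surfaces whose resolution has irregularity zero, in any projective embedding. The cones of \cite{BFSV} are toric, hence even.
\end{example}

\begin{example}
If $\PP(C)$ is smooth and the link of $C$ has torsion-free homology, then $C$ is torsion-free. The cone over a smooth scroll of dimension $\geq2$ over a curve of positive genus is torsion-free and is not even. A cone which has a small resolution whose fibres have torsion-free homology is also torsion-free.
\end{example}

Here is our result on families.

\begin{theorem}\label{main theorem}
Let $\{X_t\}$ be a bi-Lipschitz trivial family of complex analytic sets. If the tangent cone of $X_0$ at $0$ is admissible, then $m(X_t,0)=m(X_0,0)$ for all $t$ close to $0$.
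\end{theorem}

The proof is given in Section \ref{main}. Topological triviality would not be enough, as one sees from the curves $X_t=\{(tu,u^2,u^3);\ u\in\C\}$.

\section{Limits of analytic sets}\label{limits}

We say that sets $A_i\subset\C^N$ {\bf converge} to $A$ if every point of $A$ is the limit of a sequence $a_i\in A_i$, and every accumulation point of such a sequence lies in $A$. If $X$ is analytic and $0\in X$, then $r^{-1}X$ converges, as $r\to0$, to the tangent cone of $X$ at $0$. If $X$ is algebraic, then $r^{-1}X$ converges, as $r\to\infty$, to its tangent cone at infinity, that is, to the cone over the intersection of $\overline X\subset\PP^N$ with the hyperplane at infinity (see \cite{Ch}, \cite{FS}).

The next lemma is the compactness argument used for tangent cones in \cite{Sa16} and \cite{FS}.

\begin{lemma}\label{ascoli}
Suppose that $0\in A_i$, $A_i\to A$, $A_i'\to A'$ and $R_i,R_i'\to\infty$. Let $f_i\colon A_i\cap B_{R_i}\to A_i'$ be $\lambda$-bi-Lipschitz mappings with $f_i(0)=0$ whose images contain $A_i'\cap B_{R_i'}$. Then a subsequence of suitable extensions of the $f_i$ converges uniformly on bounded sets, and the limit restricts to a $\lambda$-bi-Lipschitz homeomorphism $A\to A'$ fixing $0$.
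\end{lemma}

\begin{proof}
Extend $f_i$ to a $\lambda$-Lipschitz mapping of the ambient space by Kirszbraun's theorem, and let $f$ be a limit given by the Arzel\`a--Ascoli theorem. Approximating points of $A$ by points of $A_i$, we see that $f|_A$ is $\lambda$-bi-Lipschitz with values in $A'$. A point $a'\in A'$ is a limit of points $f_i(a_i)$ with $a_i\in A_i\cap B_{R_i}$. Since $\|a_i\|\leq\lambda\|f_i(a_i)\|$, the $a_i$ accumulate at some $a\in A$, and $f(a)=a'$.
\end{proof}

\begin{lemma}[Theorem 4.2 in \cite{Sa16}]\label{regularity}
A complex analytic germ which is bi-Lipschitz homeomorphic to a smooth germ is smooth.
\end{lemma}

In particular, a bi-Lipschitz homeomorphism between complex analytic sets preserves the regular parts, and hence the irreducible components.

For a positive holomorphic $n$-chain $\Gamma$, let $\Theta(\Gamma,r)$ be the volume of $\Gamma$ in $B_r$ divided by the volume of a ball of radius $r$ in $\C^n$. We collect some classical facts, which can be found in \cite[\S\S15--17]{Ch}.

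\begin{lemma}\label{chains}
\begin{enumerate}
\item[(a)] The function $\Theta(X,r)$ is continuous and non-decreasing, and tends to $m(X,0)$ as $r\to0$. If $X$ is a cone, it is constant.
\item[(b)] A sequence of analytic sets $X_i$ of pure dimension $n$ with locally bounded volumes has a subsequence which converges, as currents, to a positive holomorphic chain $\Gamma$. Along it, $X_i$ converges to the support of $\Gamma$, and $\Theta(X_i,r)\to\Theta(\Gamma,r)$ whenever $\overline B_r$ lies in the domain.
\item[(c)] An analytic subset $Z\subset\C^N$ of pure dimension with $\Theta(Z,r)$ bounded is algebraic.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{one sheet}
In the situation of Definition \ref{def family}, we have $\Theta(X_t,r)\to\Theta(X_0,r)$ as $t\to0$, for every $r<\delta$.
\end{proposition}

\begin{proof}
The volume of $X_t\cap B_\delta$ is at most $\lambda^{2n}$ times that of $X_0\cap B_\varepsilon$, and $X_t$ converges to $X_0$ inside $B_\delta$. By Lemma \ref{chains}(b), it suffices to prove that any limit chain has multiplicity $k=1$ at a regular point $x\in X_0\cap B_\delta$.

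Choose a coordinate polydisc $P=P_1\times P_2\Subset B_\delta$ centred at $x$ with $X_0\cap P=P_1\times\{0\}$. Let $q$ be the projection to the first $n$ coordinates, defined near $\overline P$. For small $t$, the set $M_t=h_t(X_0\cap P)$ is open in $X_t$ and contains $X_t\cap\frac12P$. It is a connected complex manifold by Lemma \ref{regularity}. Along the sequence defining the limit chain, $k$ is eventually the degree of $q|_{M_t}$ over the centre of $P_1$. The mapping $q\circ h_t$ is uniformly close to the identity of $P_1$, so it has degree $1$ over the centre. As $h_t$ is a homeomorphism between connected oriented manifolds, $k=1$.
\end{proof}

\section{Intersection cohomology}\label{ih}

We begin with Hodge theory. Let $V$ be a projective variety of pure dimension $d$. Let $\langle\,,\rangle_V$ be the Poincar\'e pairing on $\IH^*(V)$, normalized by the cup product and the complex orientation on the regular part. Given $\ell\in H^2(V;\Q)$ and $j\leq d$, put
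$$P^j(V)=\ker\big(\ell^{d-j+1}\colon \IH^j(V)\to \IH^{2d-j+2}(V)\big).$$

\begin{lemma}[\cite{BBD}, \cite{Sai88}, \cite{dCM05}]\label{hodge}
The group $\IH^j(V)$ has a pure Hodge structure of weight $j$; denote its Weil operator by $w$. If $\ell$ is ample and $j\leq d$, then:
\begin{enumerate}
\item[(HL)] $\ell^{d-j}\colon \IH^j(V)\to \IH^{2d-j}(V)$ is an isomorphism;
\item[(HR)] the form $(-1)^{j(j-1)/2}\langle wa,\ell^{d-j}b\rangle_V$ is symmetric and positive definite on $P^j(V)\otimes\R$.
\end{enumerate}
\end{lemma}

If $C$ is a cone of pure dimension $n$ and $\ell$ is the hyperplane class, the Gysin sequence and (HL) give
\begin{equation}\label{link}
\IH^j(C\setminus\{0\})\cong P^j(\PP(C)),\qquad j\leq n-1.
\end{equation}
In these degrees, and over any field, the left-hand side is also the stalk cohomology of the intersection complex at the vertex.

For the rest of this section, $Z\subset\C^N$ is an irreducible algebraic set of dimension $n$ containing $0$. Let $W$ be the blow-up of $\PP^N$ at $0$. The projection from $0$ is a $\PP^1$-bundle $\pi\colon W\to\PP^{N-1}$. It has two disjoint sections, the exceptional divisor $E_W$ and the hyperplane at infinity $D_W$. From now on,
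$$\ell=\pi^*c_1(\mathcal O(1))=[D_W]-[E_W].$$
Let $Y$ be the closure of $Z^*=Z\setminus\{0\}$ in $W$, and put $E=Y\cap E_W$ and $D=Y\cap D_W$. Thus $Y=Z^*\sqcup E\sqcup D$. The sets $E$ and $D$ are the projectivized tangent cones of $Z$ at $0$ and at infinity, and $\ell$ restricts to the hyperplane class on each of them. The letter $S$ will stand for either $E$ or $D$, the divisor $S_W$ for $E_W$ or $D_W$, and $C_S$ for the cone over $S$.

The class $\ell$ need not be ample on $Y$, since $\pi$ contracts the lines of $Z$ through the origin. As in the work of de Cataldo and Migliorini on semismall maps \cite{dCM02}, it still behaves like an ample class.

\begin{proposition}\label{lef}
If $Z$ is not a cone, then {\rm(HL)} and {\rm(HR)} hold for $\ell$ on $Y$.
\end{proposition}

\begin{proof}
Regard $\mathcal K=\IC_Y[n]$ as a simple perverse sheaf on $W$. The perverse cohomology of $R\pi_*\mathcal K$ lies in degrees $-1,0,1$. Since $\pi$ is smooth with connected fibres, $\pi^*({}^p\mathcal H^{-1}R\pi_*\mathcal K)[1]$ is a subobject of $\mathcal K$ \cite[4.2.6]{BBD}. If it were nonzero, it would equal $\mathcal K$. Then $Y$ would be a union of fibres of $\pi$, and $Z$ would be a cone. So ${}^p\mathcal H^{-1}R\pi_*\mathcal K=0$, and ${}^p\mathcal H^{1}R\pi_*\mathcal K=0$ by duality. Hence $R\pi_*\mathcal K$ is a semisimple perverse sheaf of geometric origin on $\PP^{N-1}$, and (HL) follows from \cite[6.2.10]{BBD}.

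If $\alpha$ is ample and $\epsilon>0$ is rational, then $\ell+\epsilon\alpha$ is ample and satisfies (HR). Because (HL) holds for $\ell$, the primitive subspaces of $\ell+\epsilon\alpha$ converge to those of $\ell$ as $\epsilon\to0$, and the limit forms are nondegenerate on them. Being limits of positive forms, they are positive definite.
\end{proof}

The next proposition is where the Lipschitz condition enters. We use the basic properties of the nearby and vanishing cycle functors $\psi_s$ and $\phi_s$, taken without shifts (see \cite{KS}, \cite{Sch}).

\begin{proposition}\label{no cycles}
Suppose that there are a cone $C$ and a bi-Lipschitz homeomorphism $f\colon C\to Z$ with $f(0)=0$. Then $(C_S,0)$ is globally homeomorphic to $(C,0)$. Moreover, if $\K$ is $\Q$ or $\F_p$ and $s$ is a local equation of $S_W$, then
$$\phi_s(\IC_Y^{\K})=0\qquad\mbox{and}\qquad \IC_Y^{\K}|_S\cong \IC_S^{\K}.$$
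At a general point of $S$, the set $Y$ is smooth and transverse to $S_W$.
\end{proposition}

\begin{proof}
Let $r\to0$ if $S=E$, and let $r\to\infty$ if $S=D$. By Lemma \ref{ascoli}, the mappings $f_r\colon C\to r^{-1}Z$ given by $f_r(x)=r^{-1}f(rx)$ converge, along a sequence, to a bi-Lipschitz homeomorphism $g\colon C\to C_S$ fixing $0$. The homeomorphisms
$$\sigma_r=f_r\circ g^{-1}\colon C_S\longrightarrow r^{-1}Z$$
fix $0$, are uniformly bi-Lipschitz, and tend to the inclusion uniformly on bounded sets.

Fix $y\in S$. After a linear change of coordinates, $y=[1:u_0]$. Write points of $\C^N$ near the corresponding line as $x=x_1(1,u)$. Then $(s,u)$ are coordinates on $W$ near $y$, with $s=x_1$ if $S=E$ and $s=1/x_1$ if $S=D$. It suffices to treat this equation $s$. Put $\Psi=\psi_s(\IC_Y^\K)$ and
$$U_\eta=\{x;\ |x_1-1|<\eta,\ \|u-u_0\|<\eta\}.$$
For small $\eta$, the set $C_S\cap U_\eta$ is the product of a disc with a small ball of $S$ around $y$. For $r$ far enough in the sequence, $Z\cap rU_\eta$ is the part of the Milnor fibration of $s|_Y$ at $y$ which lies over a disc in $\{s\neq0\}$. Hence
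$$\IH^*(C_S\cap U_\eta;\K)\cong\mathcal H^*(\IC_S^\K)_y,\qquad
\IH^*(r^{-1}Z\cap U_\eta;\K)\cong\mathcal H^*(\Psi)_y,$$
compatibly with shrinking $\eta$. Fix small numbers $\eta_1<\eta_2<\eta_3<\eta_4$. For $r$ far enough in the sequence,
$$\sigma_r(C_S\cap U_{\eta_1})\subset r^{-1}Z\cap U_{\eta_2}\subset\sigma_r(C_S\cap U_{\eta_3})\subset r^{-1}Z\cap U_{\eta_4}.$$
The composition of any two consecutive restriction maps in intersection cohomology is an isomorphism, so the middle one is an isomorphism. Therefore $\Psi$ and $\IC_S^\K$ have the same stalk cohomology at every point of $S$ in the chart.

It follows that the perverse sheaf $\Psi[n-1]$ satisfies the strict support condition of an intersection complex. It is self-dual, so it also satisfies the strict cosupport condition. Thus $\Psi$ is the intersection complex of a local system of rank one. The constant function $1$ on the Milnor fibres trivializes this local system and is fixed by the monodromy $\tau$. Hence $\Psi\cong \IC_S^\K$, and $\tau$ is the identity of $\Psi$, because this is so on a dense open set.

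The sheaf $\IC_Y^\K[n]$ has no nonzero subobject or quotient supported on $S$. Consequently $\mathrm{can}\colon\psi_s\to\phi_s$ is an epimorphism and $\mathrm{var}\colon\phi_s\to\psi_s$ is a monomorphism of shifted perverse sheaves. Their composition is $\tau-1=0$, so $\phi_s(\IC_Y^\K)=0$. Then $\IC_Y^\K|_S$ is locally isomorphic to $\Psi$, and so it satisfies the axioms which characterize $\IC_S^\K$.

Finally, at a general point of $S$ the rank of $\mathcal H^0(\Psi)$ is the intersection multiplicity of $Y$ and $S_W$. This rank is $1$, which gives the last assertion.
\end{proof}

Let $i\colon S\to Y$ be the inclusion and let $\mathcal F$ be a constructible complex on $Y$. The class of the smooth divisor $S_W$ defines the Gysin morphism
$$\gamma_S\colon i^*\mathcal F[-2]\longrightarrow i^!\mathcal F,$$
whose composition with $i^!\mathcal F\to i^*\mathcal F$ is multiplication by $[S_W]|_S=\pm\ell$. Up to a shift, the stalk at $y$ of the mapping cone of $\gamma_S$ is
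\begin{equation}\label{sato}
\mathrm{Cone}\big(\tau-1\colon\phi_s(\mathcal F)_y\to\phi_s(\mathcal F)_y\big);
\end{equation}
see \cite[Theorem 4.3.2 and Proposition 8.6.3]{KS}.

\begin{corollary}\label{gysin}
Under the assumptions of Proposition \ref{no cycles}, the following hold.
\begin{enumerate}
\item[(a)] For $\mathcal F=\IC_Y^\K$, the morphism $\gamma_S$ is an isomorphism. Over $\Q$, the resulting maps $g_S\colon \IH^{k-2}(S)\to \IH^k(Y)$ commute with $\ell$ and satisfy
$$g_S(a|_S)=[S_W]\,a,\qquad g_S(b)|_S=\pm\ell b,\qquad\langle a,g_S(b)\rangle_Y=\langle a|_S,b\rangle_S.$$
The restriction $\IH^k(Y)\to \IH^k(S)$ is a morphism of Hodge structures.
\item[(b)] For $\mathcal F=\IC_Y^\Z$, the mapping cone $\mathcal N$ of $\gamma_S$ has finite hypercohomology groups, and $\prod_k|H^k(S,\mathcal N)|^{(-1)^k}=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The first assertion follows from (\ref{sato}), and the first two formulas are formal. Through $\gamma_S$, the pairing of $\IC_Y$ induces a pairing of $\IC_S$ for which the third formula holds. Such a pairing is determined by its restriction to a dense open set. Where $Y$ is smooth and transverse to $S_W$ it is the usual one, so it is the usual one everywhere. In the same way, the restriction to $S$ of the Hodge module $\IC_Y$ has underlying complex $\IC_S$ and is generically the constant Hodge module. It is therefore the Hodge module $\IC_S$, and the last assertion follows from \cite{Sai90}.

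(b) The stalk cohomology groups of $\phi_s(\IC_Y^\Z)$ are finitely generated and vanish over $\Q$, so they are finite. By (\ref{sato}), those of $\mathcal N$ are finite, and the alternating product of their orders is $1$ at each point. Now filter $S$ by the skeleta of a finite triangulation adapted to $\mathcal N$.
\end{proof}

We close this section with the multiplicativity of Reidemeister torsion (cf.\ \cite{Mi}), in the elementary form needed below. If $M$ is a finitely generated abelian group and $\mathbf b$ is a basis of $M\otimes\Q$, put
$$[M:\mathbf b]=|M_{\rm tors}|\cdot|\det\mathbf b|,$$
where the determinant is computed in a $\Z$-basis of $M/M_{\rm tors}$. When $\mathbf b$ comes from elements of $M$, this is the index of the subgroup that they generate.

\begin{lemma}\label{index}
Let $0\to M_0\to\dots\to M_e\to0$ be an exact sequence of finitely generated abelian groups, and let $\mathbf b_i$ be a basis of $M_i\otimes\Q$. Suppose that each arrow kills a part of the basis and sends the rest injectively, up to signs, into the next basis. Then $\prod_i[M_i:\mathbf b_i]^{(-1)^i}=1$.
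\end{lemma}

\begin{proof}
The alternating sum of the ranks is zero, so we may multiply all basis vectors by a common integer and assume that they come from the $M_i$. Lift those which are not killed. These lifts and their images generate an exact subcomplex, and the quotient is an exact sequence of finite groups of orders $[M_i:\mathbf b_i]$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{main}

We first prove the global rigidity theorem.

\begin{theorem}\label{rigidity}
Let $Z\subset\C^N$ be an algebraic set and let $C$ be an admissible cone. If there is a bi-Lipschitz homeomorphism $f\colon C\to Z$ with $f(0)=0$, then $Z$ is a cone.
\end{theorem}

\begin{proof}
By Lemma \ref{regularity}, we may assume that $C$ and $Z$ are irreducible, of dimension $n$. Suppose that $Z$ is not a cone. We keep the notation of Section \ref{ih}.

Let $\mathcal F=\IC_Y^R$. The restrictions from $\IH^*(C\setminus\{0\};R)$ to a punctured ball and to the complement of a closed ball are isomorphisms. The images of these sets under $f$ form fundamental systems of punctured neighbourhoods of $E$ and of $D$. Hence, if $\iota\colon Z^*\to Y$ denotes the inclusion, the restriction
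\begin{equation}\label{ends}
\IH^*(Z^*;R)\longrightarrow H^*(S,\,i^*R\iota_*\iota^*\mathcal F)
\end{equation}
is an isomorphism for $S=E$ and for $S=D$. We obtain exact sequences
\begin{equation}\label{sequence}
\cdots\to H^k(S,i^!\mathcal F)\to H^k(S,i^*\mathcal F)\to \IH^k(Z^*;R)\to H^{k+1}(S,i^!\mathcal F)\to\cdots.
\end{equation}
When $R$ is a field, Corollary \ref{gysin}(a) turns them into
\begin{equation}\label{field sequence}
\cdots\to \IH^{k-2}(S;R)\xrightarrow{\pm\ell}\IH^k(S;R)\to \IH^k(Z^*;R)\xrightarrow{\res_S}\IH^{k-1}(S;R)\to\cdots.
\end{equation}

For $0\leq j\leq n-1$, consider the Hodge substructure
$$A^j=\{a\in \IH^j(Y);\ a|_E\in P^j(E)\mbox{ and }a|_D\in P^j(D)\}.$$

\bigskip

\noindent{\it Claim 1.} The restrictions from $A^j$ to $P^j(E)$, to $P^j(D)$ and to $\IH^j(Z^*)$ are isomorphisms.

\bigskip

Compare (\ref{sequence}), for $S=E$, with the sequence of cohomology with supports in $E\subset Y\setminus D$. By the five lemma, $\IH^*(Y\setminus D)\to \IH^*(E)$ is an isomorphism. So there is an exact sequence
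$$\IH^{j-2}(D)\xrightarrow{g_D}\IH^j(Y)\to \IH^j(E)\to \IH^{j-1}(D)\xrightarrow{g_D}\IH^{j+1}(Y).$$
We have $g_D(b)|_D=\ell b$ and $\dim D=n-1\geq j$, so both maps $g_D$ are injective by (HL). Thus any class of $P^j(E)$ lifts to $Y$, uniquely modulo $g_D(\IH^{j-2}(D))$. Since $\IH^j(D)=P^j(D)\oplus\ell\,\IH^{j-2}(D)$, exactly one lift has primitive restriction to $D$. This proves the assertion for $E$, and the argument for $D$ is symmetric. Finally, $P^j(E)\to \IH^j(Z^*)$ is an isomorphism by (\ref{field sequence}) and (HL).

\bigskip

Define bilinear forms on $A^j$ by
$$Q_S(a,b)=\langle a|_S,\ell^{n-1-j}b|_S\rangle_S .$$
They are nondegenerate by Claim 1. Fix a basis $\mathbf a^j$ of $A^j$ and put
$$\theta_j=\det\big(Q_D|_{A^j}\big)/\det\big(Q_E|_{A^j}\big),$$
with $\theta_j=1$ if $A^j=0$. For instance, $A^0=\Q$ and $\theta_0=\deg D/\deg E$.

\bigskip

\noindent{\it Claim 2.} If $A^j\neq0$, then $\theta_j>1$.

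\bigskip

Since $\ell=[D_W]-[E_W]$, for $b\in A^j$ and $k\geq1$ we have
$$\ell^kb=g_D(\ell^{k-1}b|_D)-g_E(\ell^{k-1}b|_E).$$
For $k=n-j+1$ the right-hand side vanishes, so $A^j\subset P^j(Y)$. For $k=n-j$ we get
$$Q_D(a,b)=Q_E(a,b)+\langle a,\ell^{n-j}b\rangle_Y,\qquad a,b\in A^j.$$
Replace $a$ by $wa$ and multiply by $(-1)^{j(j-1)/2}$. By Lemma \ref{hodge} and Proposition \ref{lef}, the three terms become positive definite symmetric forms on $A^j\otimes\R$. The determinant of a sum of two such forms is larger than that of either summand, and the claim follows.

\bigskip

\noindent{\it Claim 3.} $\prod_{j=0}^{n-1}\theta_j^{(-1)^j}=1$.

\bigskip

By (\ref{field sequence}) and (HL), the map $\res_S$ identifies $\IH^{2n-1-j}(Z^*)$ with the kernel of $\ell$ on $\IH^{2n-2-j}(S)$, which is $\ell^{n-1-j}P^j(S)$. So there are isomorphisms
$$\rho_S\colon \IH^{2n-1-j}(Z^*)\to A^j,\qquad \res_S(\beta)=\ell^{n-1-j}\rho_S(\beta)|_S.$$
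The sequence of cohomology with supports in $E\cup D\subset Y$ gives $g_E\res_E+g_D\res_D=0$. Pairing with $a\in A^j$, we find
$$Q_E(a,\rho_E\beta)+Q_D(a,\rho_D\beta)=0.$$
Therefore $|\det(\rho_E\rho_D^{-1})|=\theta_j$. Put $M^k=\IH^k(Z^*;\Z)$ and $\mathbf c^j_S=\rho_S^{-1}(\mathbf a^j)$. Then
\begin{equation}\label{change}
[M^{2n-1-j}:\mathbf c^j_D]=\theta_j\,[M^{2n-1-j}:\mathbf c^j_E].
\end{equation}

Now take $\mathcal F=\IC_Y^\Z$. We choose the following bases in (\ref{sequence}):
\begin{itemize}
\item on $H^*(S,i^*\mathcal F)\otimes\Q=\IH^*(S)$, the basis $\mathbf b$ formed by the classes $\ell^ea|_S$ with $a\in\mathbf a^j$ and $0\leq e\leq n-1-j$;
\item on $H^*(S,i^!\mathcal F)\otimes\Q$, the basis $\gamma_S(\mathbf b)$;
\item on $M^j\otimes\Q$ and $M^{2n-1-j}\otimes\Q$, the bases $\mathbf a^j$ and $\mathbf c_S^j$.
\end{itemize}
They satisfy the assumption of Lemma \ref{index}. The same lemma, applied to the exact sequence of the mapping cone of $\gamma_S$, shows together with Corollary \ref{gysin}(b) that
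$$\prod_k[H^k(S,i^!\mathcal F):\gamma_S(\mathbf b)]^{(-1)^k}=\prod_k[H^k(S,i^*\mathcal F):\mathbf b]^{(-1)^k}.$$
These two products cancel when Lemma \ref{index} is applied to (\ref{sequence}). The link of $C$ has real dimension $2n-1$, so $M^k=0$ for $k\geq2n$. What remains is
$$\prod_{j=0}^{n-1}\left(\frac{[M^j:\mathbf a^j]}{[M^{2n-1-j}:\mathbf c^j_S]}\right)^{(-1)^j}=1.$$
This holds for $S=E$ and for $S=D$, and (\ref{change}) gives the claim.

\bigskip

\noindent{\it Claim 4.} $\prod_{j\ {\rm even}}\theta_j=1$.

\bigskip

If $C$ is even, then $A^j\cong \IH^j(Z^*)\cong P^j(\PP(C))=0$ for odd $j$, by Claim 1 and (\ref{link}). In this case the assertion is Claim 3.

Let $C$ be torsion-free, and again put $\mathcal F=\IC_Y^\Z$. For each prime $p$, the stalk cohomology groups of $\IC_Y^{\F_p}$ and $\IC_Y$ have the same dimensions. On $Z^*$ this holds because $Z$ is homeomorphic to $C$, and on $S$ it follows from Proposition \ref{no cycles}. The complex $\mathcal F[n]\otimes^L\F_p$ is perverse and has $\IC_Y^{\F_p}[n]$ as a composition factor (see \cite{Ju}). Its stalks have the same Euler characteristics as those of $\IC_Y[n]$, hence as those of $\IC_Y^{\F_p}[n]$. Further composition factors would change the Euler characteristic at a general point of a maximal one of their supports. So $\mathcal F\otimes^L\F_p\cong \IC_Y^{\F_p}$ for every $p$. By Proposition \ref{no cycles}, $\phi_s(\mathcal F)=0$, and $\gamma_S$ is an isomorphism over $\Z$.

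Put $H^k=H^k(S,i^*\mathcal F)$, $d_k=\dim \IH^k(S)$ and $d_k(p)=\dim \IH^k(S;\F_p)$. By universal coefficients, $d_k(p)\geq d_k$. For $k\leq n-1$, the hypothesis at the vertex of $C$ gives
$$\dim \IH^k(Z^*;\F_p)=\dim \IH^k(Z^*)=d_k-d_{k-2}.$$
Thus (\ref{field sequence}) yields $d_k(p)\leq d_{k-2}(p)+d_k-d_{k-2}$. By induction equality holds, so $d_k(p)=d_k$ and $\IH^k(S;\F_p)\to \IH^k(Z^*;\F_p)$ is onto, for all $k\leq n-1$. Consequently $\ell\colon \IH^{k-2}(S;\F_p)\to \IH^k(S;\F_p)$ is injective for $k\leq n$. By Poincar\'e duality it is onto for $k\geq n$, and $d_k(p)=d_k$ for all $k$.

Since $p$ is arbitrary, the groups $H^k$ are free, and $\ell\colon H^{k-2}\to H^k$ is injective for $k\leq n$ and onto for $k\geq n$. Hence (\ref{sequence}) breaks into the isomorphism $H^{n-2}\cong H^n$ and the exact sequences
$$0\to H^{j-2}\to H^j\to M^j\to0,\qquad 0\to M^{2n-1-j}\to H^{2n-2-j}\to H^{2n-j}\to0,$$
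for $0\leq j\leq n-1$. Apply Lemma \ref{index} to those pieces in which the groups $H^k$ have even degree, and multiply. The factors $[H^k:\mathbf b]$ cancel, and we are left with
$$\prod_{j\ {\rm even}}[M^j:\mathbf a^j]=\prod_{j\ {\rm even}}[M^{2n-1-j}:\mathbf c^j_S].$$
The left-hand side does not depend on $S$, so the claim follows from (\ref{change}).

\bigskip

By Claim 2, all $\theta_j$ are at least $1$ and $\theta_0>1$. This contradicts Claim 4. Hence $Z$ is a cone.
\end{proof}

\begin{remark}
Admissibility was used only in Claim 4. For an arbitrary irreducible cone $C$, the proof shows that if $Z$ is not a cone, then $\prod_{j\ {\rm odd}}\theta_j=\prod_{j\ {\rm even}}\theta_j>1$. We do not know whether this can happen.
\end{remark}

The other assumptions of Theorem \ref{rigidity} cannot be dropped.

\begin{example}
The parabola $\{y=x^2\}\subset\C^2$ is homeomorphic to $\C$, and even bi-Lipschitz homeomorphic to it for the inner distance. The quadric $\{xy-zw=1\}\subset\C^4$ is bi-Lipschitz homeomorphic to the even cone $\{xy=zw\}$ outside compact sets. The real algebraic curve $\{y(1+x^2)=x^3\}\subset\R^2$ is bi-Lipschitz homeomorphic to a line. None of these sets is a cone.
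\end{example}

We can now prove the theorem on families. As in \cite{Co}, the multiplicity is treated as a density.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $m=m(X_0,0)$ and let $C$ be the tangent cone of $X_0$ at $0$. Fix $r_0<\delta$ with $\Theta(X_0,r_0)<m+\frac12$. By Proposition \ref{one sheet}, for $t$ close to $0$ we have
$$m-\tfrac12<\Theta(X_t,r_0)<m+\tfrac12 .$$
In particular $m(X_t,0)\leq m$, by Lemma \ref{chains}(a).

Suppose that $m(X_{t_i},0)\leq m-1$ for a sequence $t_i\to0$. By continuity there are $r_i\in(0,r_0)$ with
$$\Theta(X_{t_i},r_i)=m-\tfrac12 .$$
For each fixed $r\leq r_0$ we have $\Theta(X_{t_i},r)\to\Theta(X_0,r)\geq m$. By monotonicity, $r_i\to0$.

The sets $Z_i=r_i^{-1}X_{t_i}$ satisfy $\Theta(Z_i,r)\leq m+\frac12$ for $r\leq r_0/r_i$. By Lemma \ref{chains}(b) and (c), a subsequence converges to a positive holomorphic chain $\Gamma$ on $\C^N$ whose support $Z$ is algebraic, and
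$$\Theta(\Gamma,1)=m-\tfrac12 .$$
Apply Lemma \ref{ascoli} to the mappings $x\mapsto r_i^{-1}h_{t_i}(r_ix)$ from $r_i^{-1}(X_0\cap B_\varepsilon)$ to $Z_i$. We obtain a bi-Lipschitz homeomorphism $C\to Z$ fixing $0$. By Theorem \ref{rigidity}, $Z$ is a cone, and so are its irreducible components. Then $\Theta(\Gamma,1)$ is an integer by Lemma \ref{chains}(a), a contradiction.
\end{proof}

For nearby points of a single analytic set, no uniformity of the Lipschitz constants has to be assumed.

\begin{corollary}\label{local invariance}
Let $X$ be a complex analytic set of pure dimension whose tangent cone at $x_0$ is admissible. Then $x_0$ has a neighbourhood $U$ with the following property: if $x\in X\cap U$ and the germs $(X,x)$ and $(X,x_0)$ are bi-Lipschitz homeomorphic, then $m(X,x)=m(X,x_0)$.
\end{corollary}

\begin{proof}
Assume that $x_0=0$. Let $\Sigma$ be the set of points at which the germ of $X$ is bi-Lipschitz homeomorphic to $(X,0)$. Let $k\geq0$ be the largest integer for which there are a pointed metric space $(A,a)$, an open ball $O\subset\R^k$ around $0$, and a bi-Lipschitz homeomorphism $\Phi$ from $A\times O$ onto a small open neighbourhood of $0$ in $X$, with $\Phi(a,0)=0$.

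By Mostowski's theorem \cite{Mo}, near $0$ the set $X$ has a finite complex analytic stratification which is locally bi-Lipschitz trivial along each stratum. By the maximality of $k$, the set $\Sigma$ meets only strata of real dimension at most $k$. So it has finite $k$-dimensional Hausdorff measure near $0$. On the other hand, translations in $\R^k$ show that $\Phi^{-1}(\Sigma)=A'\times O$ for some $A'\subset A$. Hence $A'$ is finite, and near $0$ the set $\Sigma$ consists of the points $x_t=\Phi(a,t)$.

For small $t$, the mappings $\Phi(b,v)\mapsto\Phi(b,v+t)-x_t$ make $\{X-x_t\}$ a bi-Lipschitz trivial family. The corollary follows from Theorem \ref{main theorem}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne. \emph{Faisceaux pervers}. Ast\'erisque 100 (1982).

\bibitem{BFLS} L. Birbrair, A. Fernandes, L\^e D. T. and J. E. Sampaio. \emph{Lipschitz regular complex algebraic sets are smooth}. Proc. Amer. Math. Soc. 144 (2016), 983--987.

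\bibitem{BFSV} L. Birbrair, A. Fernandes, J. E. Sampaio and M. Verbitsky. \emph{Multiplicity of singularities is not a bi-Lipschitz invariant}. Math. Ann. 377 (2020), 115--121.

\bibitem{Ch} E. M. Chirka. \emph{Complex analytic sets}. Kluwer, Dordrecht, 1989.

\bibitem{Co} G. Comte. \emph{Multiplicity of complex analytic sets and bi-Lipschitz maps}. In: Real analytic and algebraic singularities, Pitman Res. Notes Math. Ser. 381 (1998), 182--188.

\bibitem{dCM02} M. A. de Cataldo and L. Migliorini. \emph{The hard Lefschetz theorem and the topology of semismall maps}. Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 759--772.

\bibitem{dCM05} M. A. de Cataldo and L. Migliorini. \emph{The Hodge theory of algebraic maps}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem{FS} A. Fernandes and J. E. Sampaio. \emph{On Lipschitz rigidity of complex analytic sets}. J. Geom. Anal. 30 (2020), 706--718.

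\bibitem{FFS} J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio. \emph{Multiplicity and degree as bi-Lipschitz invariants for complex sets}. J. Topol. 11 (2018), 958--966.

\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka. \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}. Ann. of Math. 200 (2024), 153--299.

\bibitem{GM} M. Goresky and R. MacPherson. \emph{Intersection homology II}. Invent. Math. 72 (1983), 77--129.

\bibitem{Hi} H. Hironaka. \emph{Normal cones in analytic Whitney stratifications}. Publ. Math. IH\'ES 36 (1969), 127--138.

\bibitem{Ju} D. Juteau. \emph{Decomposition numbers for perverse sheaves}. Ann. Inst. Fourier 59 (2009), 1177--1229.

\bibitem{KS} M. Kashiwara and P. Schapira. \emph{Sheaves on manifolds}. Springer, Berlin, 1990.

\bibitem{Mi} J. Milnor. \emph{Whitehead torsion}. Bull. Amer. Math. Soc. 72 (1966), 358--426.

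\bibitem{Mo} T. Mostowski. \emph{Lipschitz equisingularity}. Dissertationes Math. 243 (1985).

\bibitem{OAI} OpenAI. \emph{Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five}. Preprint, 2026, github.com/openai/math.

\bibitem{Pr} D. Prill. \emph{Cones in complex affine space are topologically singular}. Proc. Amer. Math. Soc. 18 (1967), 178--182.

\bibitem{Sai88} M. Saito. \emph{Modules de Hodge polarisables}. Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem{Sai90} M. Saito. \emph{Mixed Hodge modules}. Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem{Sa16} J. E. Sampaio. \emph{Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}. Selecta Math. (N.S.) 22 (2016), 553--559.

\bibitem{Sa26} J. E. Sampaio. \emph{The metric Zariski multiplicity conjecture in dimension 4}. Preprint, arXiv:2610.41954.

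\bibitem{Sch} J. Sch\"urmann. \emph{Topology of singular spaces and constructible sheaves}. Birkh\"auser, Basel, 2003.

\end{thebibliography}

\end{document}
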